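\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gl}{\mathfrak{gl}_n}
\newcommand{\U}{\mathbf U}
\newcommand{\hU}{\widehat{\mathbf U}}
\newcommand{\D}{\mathbf D}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bj}{\mathbf j}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\Qn}{\mathcal Q(n)}
\newcommand{\la}{\lambda}
\newcommand{\ti}{\widetilde}
\newcommand{\vtg}{\vartriangle}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mon}{\operatorname{mon}}

\begin{document}
\title[Short proofs for the quantum current algebra]{Quantum current algebra $\U(\gl[t])$: short proofs of rigidity and classification}
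\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fu's rigidity theorem for the quantum current algebra of $\gl$, together with his classification of its finite dimensional polynomial irreducible modules. The constraints on highest weights come from the $q$-binomial theorem for one pair of $q$-commuting generators. The modules are obtained from those of quantum affine $\gl$ by letting roots of the Drinfeld polynomials go to infinity. No comultiplication, PBW basis or commutation formula for divided powers is used. We also deduce the BLM realization and the canonical bases of the quantum current algebra from the results of Du and Fu on quantum affine $\gl$, by observing that the relevant matrices form an order ideal.
\end{abstract}
\maketitle

\section{Introduction}

The current algebra $\gl[t]$ is a parabolic subalgebra of the loop algebra of $\gl$. Besides the Yangian, it therefore has a quantization $\U(\gl[t])$ inside quantum affine $\gl$. This algebra was studied by Fu \cite{Fu26}. For $v$ not a root of unity he proved a rigidity theorem: restriction identifies the finite dimensional polynomial irreducible modules of quantum affine $\gl$ with the affine-polynomial irreducible modules of $\U_v(\gl[t])$. He also parametrized all finite dimensional polynomial irreducible $\U_v(\gl[t])$-modules by a set $\Qn\times\Lambda^+(n)$, which puts them in bijection with those of the Yangian.

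The proof in \cite{Fu26} passes through the current algebra of $\mathfrak{sl}_n$. It uses Bowman's theorem on Borel subalgebras \cite{Bo}, a variant of the Chari--Pressley congruences for products of divided powers \cite[Lem.~12.2.7]{CP}, and the behaviour of the Drinfeld generators under the comultiplication. The closest earlier results are due to Kodera and Wada \cite{KW}, who treated the quantum current algebra of $\mathfrak{sl}_n$ by the method of Chari and Pressley, and to Bostanci and Kus \cite{BK}, who treated a class of parabolic subalgebras in general type. In both papers the highest weight only bounds the degrees of the Drinfeld polynomials.

In this paper we prove the rigidity theorem and the classification in full (Theorem~\ref{main}) by three short steps.
\begin{itemize}
\item If $w$ is a highest weight vector of $\mathfrak{sl}_2$-weight $m$, we show that its Drinfeld series $P(u)$ satisfies
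\[
(x_0^--ux_1^-)^mw=P(u)\,(x_0^-)^mw .
\]
Hence $P(u)$ is a polynomial of degree at most $m$ (Lemma~\ref{bound}). This replaces the congruences for divided powers.
\item Every admissible highest weight is a limit of highest weights for quantum affine $\gl$, and finite dimensionality and polynomiality survive in the limit (Proposition~\ref{limit}). This replaces the comultiplication, the evaluation map and tensor products.
\item A dimension count shows that restriction preserves irreducibility (Lemma~\ref{restrict}).
\end{itemize}
Apart from the representation theory of $\U_v(\mathfrak{sl}_2)$, the only result quoted in this proof is the Frenkel--Mukhin classification for quantum affine $\gl$, which is also an input of \cite{Fu26}.

Several ideas have precedents. The third step is known \cite{Bo}, \cite[Prop.~2.7]{CG}, and our proof is a form of the recurrence argument in \cite[\S3]{HJ}. Comparing a highest weight vector with its Weyl group translate is familiar from \cite{Ch}. Semicontinuity of the rank of a contravariant form is a standard device, and limits of highest weights are central to \cite{HJ}. Our contribution is the computation in the first step and the degeneration in the second.

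The paper is arranged as follows. Definitions are collected in \S2. In \S3 we prove the main theorem and derive the correspondence with the Yangian. In \S4, which is independent of \S3, we recover the BLM realization and the canonical bases of \cite{Fu26} from their counterparts for quantum affine $\gl$.

The following notation is used throughout. Let $\N=\{0,1,2,\dots\}$ and $\Lambda^+(n)=\{\mu\in\N^n\mid\mu_1\geq\dots\geq\mu_n\}$, and let $\alpha_1,\dots,\alpha_{n-1}\in\Z^n$ be the simple roots. Put $[t]=(v^t-v^{-t})/(v-v^{-1})$ and $[x,y]_a=xy-ayx$. In \S2 and \S3, $v$ is a nonzero complex number which is not a root of unity.

\section{Quantum affine $\gl$ and the quantum current algebra}

\subsection{Quantum affine $\gl$}
Let $\hU=\U_v(\widehat{\mathfrak{gl}}_n)$ be the quantum loop algebra in Drinfeld's presentation \cite[\S2.3]{FM}, \cite[Def.~2.1]{Fu26}. Its generators are $x^\pm_{j,s}$ ($1\leq j<n$, $s\in\Z$), $k_i^{\pm1}$ and $g_{i,t}$ ($1\leq i\leq n$, $t\in\Z\setminus\{0\}$). The elements $k_i$, $g_{i,t}$ all commute. Of the other relations we need only
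\begin{align}
k_ix^\pm_{j,s}k_i^{-1}&=v^{\pm(\delta_{i,j}-\delta_{i,j+1})}x^\pm_{j,s},\label{R1}\\
[g_{i,t},x^\pm_{j,s}]&=\pm(\delta_{i,j}-\delta_{i,j+1})\,v^{-jt}\tfrac{[t]}{t}\,x^\pm_{j,s+t},\label{R2}\\
[x^+_{i,s},x^-_{j,t}]&=\delta_{i,j}\,(\phi^+_{j,s+t}-\phi^-_{j,s+t})/(v-v^{-1}),\label{R3}\\
x^-_{j,1}x^-_{j,0}&=v^{-2}x^-_{j,0}x^-_{j,1}.\label{R4}
\end{align}
Here $\phi^\pm_{j,\mp s}=0$ for $s>0$, and
\[
\sum_{s\geq0}\phi^\pm_{j,\pm s}u^{\pm s}=\ti k_j^{\pm1}\exp\Bigl(\pm(v-v^{-1})\sum_{t\geq1}h_{j,\pm t}u^{\pm t}\Bigr),
\]
where $\ti k_j=k_jk_{j+1}^{-1}$, $k_{n+1}=k_1$ and $h_{j,t}=v^{(j-1)t}g_{j,t}-v^{(j+1)t}g_{j+1,t}$.

By \eqref{R2}, the elements $\theta_t=g_{1,t}+\dots+g_{n,t}$ are central. Modulo the $h_{j,t}$ we have $\theta_t\equiv(1+v^{-2t}+\dots+v^{-2(n-1)t})g_{1,t}$, and the scalar is nonzero. Hence
\begin{equation}\label{span}
\operatorname{span}\{g_{1,t},\dots,g_{n,t}\}=\operatorname{span}\{h_{1,t},\dots,h_{n-1,t},\theta_t\}.
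\end{equation}
Define
\[
\sQ_i^\pm(u)=\exp\Bigl(-\sum_{t\geq1}\frac{g_{i,\pm t}}{[t]}(vu)^{\pm t}\Bigr)=\sum_{s\geq0}\sQ_{i,\pm s}u^{\pm s},
\qquad \sQ_i(u)=\sQ_i^+(u).
\]
Taking logarithms, one sees that
\begin{equation}\label{phi}
\sum_{s\geq0}\phi^+_{j,s}u^s=\ti k_j\,\frac{\mathscr P_j(v^{-2}u)}{\mathscr P_j(u)},
\qquad\text{where}\quad
\mathscr P_j(u)=\frac{\sQ_j(v^{j-1}u)}{\sQ_{j+1}(v^{j+1}u)}.
\end{equation}

\subsection{The quantum current algebra}\label{current}
Put $Y_1=x^-_{1,1}$ and $Y_j=[x^-_{j,0},Y_{j-1}]_{v^{-1}}$ for $1<j<n$. The quantum current algebra $\U=\U_v(\gl[t])$ is the subalgebra of $\hU$ generated by the elements $k_i^{\pm1}$, $x^\pm_{j,0}$, $\theta_t$ ($t>0$) and, if $n\geq2$, the Chevalley generator $x_n^+=vY_{n-1}\ti k_n$. The next lemma is well known, and we include a direct proof.

\begin{Lem}\label{gens}
The algebra $\U$ is generated by the elements $k_i^{\pm1}$, $g_{i,t}$ $(t>0)$ and $x^\pm_{j,s}$ $(s\geq0)$.
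\end{Lem}
\begin{proof}
It is enough to show that these elements lie in $\U$, and we may assume $n\geq2$. For $1<j<n$, relations \eqref{R1} and \eqref{R3} give
\[
[x^+_{j,0},Y_j]=(v-v^{-1})^{-1}[\ti k_j-\ti k_j^{-1},Y_{j-1}]_{v^{-1}}=Y_{j-1}\ti k_j .
\]
Since $Y_{n-1}\in\U$, we get $x^-_{1,1}\in\U$. If $x^-_{j,1}\in\U$, then $h_{j,1}=\ti k_j^{-1}[x^+_{j,0},x^-_{j,1}]\in\U$. By \eqref{R2}, $\operatorname{ad}h_{j,1}$ raises the second index of $x^\pm_{j,s}$, and of $x^\pm_{j+1,s}$ if $j+1<n$, by one, up to a nonzero scalar. Induction on $j$ shows that $\U$ contains all $x^\pm_{j,s}$ with $s\geq0$. So it contains all $\phi^+_{j,s}$, hence the $h_{j,t}$ with $t>0$, and hence the $g_{i,t}$ with $t>0$ by \eqref{span}.
\end{proof}

\subsection{Highest weight vectors}\label{hw}
For a $\U$-module $V$ and $\la\in\Z^n$, let $V_\la=\{w\in V\mid k_iw=v^{\la_i}w\text{ for all }i\}$. Let $\nu\in\Z^n$, and let $\bQ=(Q_1(u),\dots,Q_n(u))$ be a tuple of power series with constant term $1$. A \emph{highest weight vector of type} $(\bQ,\nu)$ is a nonzero $w\in V_\nu$ with
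\[
x^+_{j,s}w=0\quad(1\leq j<n,\ s\geq0),\qquad \sQ_i(u)w=Q_i(u)w\quad(1\leq i\leq n).
\]

By Lemma~\ref{gens} and \eqref{R1}--\eqref{R3}, any element of $\U$ can be rewritten with the $x^-_{j,s}$ on the left and the $x^+_{j,s}$ on the right, where $s\geq0$. So for each $z\in\U$ we can choose a polynomial $p_z$ in the $k_i^{\pm1}$ and $\sQ_{i,s}$ $(s>0)$ such that
\[
z-p_z\in\sum_{j,\,s\geq0}x^-_{j,s}\U+\sum_{j,\,s\geq0}\U x^+_{j,s}.
\]
If $w$ is a highest weight vector of type $(\bQ,\nu)$, then $\U w$ is the direct sum of $\C w$ and weight spaces of weights lower than $\nu$. Moreover,
\begin{equation}\label{coef}
\text{the coefficient of $w$ in $zw$ is }p_z(\bQ,\nu),
\end{equation}
the value of $p_z$ at $\sQ_i(u)=Q_i(u)$, $k_i=v^{\nu_i}$.

If $\U w$ is irreducible, it follows that $zw=0$ if and only if $p_{yz}(\bQ,\nu)=0$ for all $y\in\U$. Thus an irreducible module with a highest weight vector is determined by the type of that vector. Conversely the module determines the type, since $\nu$ is its highest weight and has multiplicity one.

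\subsection{Polynomial representations}
A finite dimensional $\U$-module $V$ is \emph{polynomial} if $V=\bigoplus_{\la\in\N^n}V_\la$ and every joint eigenvalue $(\Gamma_i(u))_i$ of the series $\sQ_i(u)$ on $V_\la$ consists of polynomials with $\deg\Gamma_i\leq\la_i$. The second condition says precisely that
\begin{equation}\label{nil}
\sQ_{i,s}\text{ is nilpotent on }V_\la\text{ whenever }s>\la_i .
\end{equation}
A polynomial module is \emph{affine-polynomial} if $\deg\Gamma_i=\la_i$ always holds. A finite dimensional $\hU$-module $V$ is \emph{polynomial} if $V=\bigoplus_{\la\in\N^n}V_\la$ and, in every joint eigenvalue $(\Gamma_i^\pm(u))_i$ of the $\sQ^\pm_i(u)$ on $V_\la$, the series $\Gamma_i^\pm$ are polynomials of degree $\la_i$ in $u^{\pm1}$ with the same zeros. Its restriction to $\U$ is then affine-polynomial.

For a tuple $\bQ$ as in \S\ref{hw}, put
\[
P_j(u)=Q_j(v^{j-1}u)/Q_{j+1}(v^{j+1}u)\qquad(1\leq j<n).
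\]
Let $\Qn$ be the set of $\bQ$ for which all $Q_i$ and all $P_j$ are polynomials, and write $\deg\bQ=(\deg Q_1,\dots,\deg Q_n)$.

\begin{Thm}[Frenkel--Mukhin {\cite[\S4]{FM}}; see also {\cite[Ch.~4]{DDF}}]\label{FM}
For each $\bQ\in\Qn$ there is a finite dimensional polynomial irreducible $\hU$-module $L(\bQ)$ with a highest weight vector of type $(\bQ,\deg\bQ)$. Every finite dimensional polynomial irreducible $\hU$-module is isomorphic to some $L(\bQ)$.
\end{Thm}

\section{Polynomial representations of $\U_v(\gl[t])$}

\subsection{The degree bound}
We begin with the condition that finite dimensionality imposes on a highest weight.

\begin{Lem}\label{bound}
Let $V$ be a finite dimensional $\U$-module generated by a highest weight vector $w$ of type $(\bQ,\nu)$. Then each $P_j(u)$ is a polynomial of degree at most $\nu_j-\nu_{j+1}$.
\end{Lem}
\begin{proof}
Fix $j$ and write $e=x^+_{j,0}$, $f_s=x^-_{j,s}$, $P=P_j$, $m=\nu_j-\nu_{j+1}$ and $q=v^{-2}$. Let $\varphi_s$ be the eigenvalue of $\phi^+_{j,s}$ on $w$. By \eqref{phi} and \eqref{R3},
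\[
\sum_{s\geq0}\varphi_su^s=v^m\frac{P(qu)}{P(u)},\qquad ef_0w=[m]w,\qquad ef_sw=\frac{\varphi_s}{v-v^{-1}}w\quad(s\geq1).
\]
The elements $e,f_0,\ti k_j$ make $\bigoplus_{l\in\Z}V_{\nu+l\alpha_j}$ a finite dimensional $\U_v(\mathfrak{sl}_2)$-module. Hence $m\geq0$, and $w'=f_0^mw$ is a basis of $V_{\nu-m\alpha_j}$. If $m=0$, then $\dim V_{\nu-\alpha_j}=\dim V_{\nu+\alpha_j}=0$. In this case $\varphi_s=0$ for $s\geq1$, so $P(qu)=P(u)$ and $P=1$.

Assume $m\geq1$. For $s\geq1$ the vector $f_sw-\varphi_s(v^m-v^{-m})^{-1}f_0w$ is killed by $e$ and has $\mathfrak{sl}_2$-weight $m-2$. It is therefore killed by $f_0^{m-1}$, that is,
\begin{equation}\label{sl2}
(1-q^m)f_0^{m-1}f_sw=v^{-m}\varphi_sw'\qquad(s\geq1).
\end{equation}

Put $C(u)=\sQ_{j+1}(v^{j-1}u)$. By \eqref{R2} we have $[\log C(u),f_s]=-\sum_{t\geq1}u^tf_{s+t}/t$. Exponentiating gives
\begin{equation}\label{conj}
C(u)f_sC(u)^{-1}=f_s-uf_{s+1},\qquad C(u)^{-1}f_sC(u)=\sum_{t\geq0}u^tf_{s+t}.
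\end{equation}
Both $w$ and $w'$ span weight spaces, so they are eigenvectors of $C(u)$. Write their eigenvalues as $c(u)$ and $c(u)R(u)$. By \eqref{conj},
\begin{equation}\label{R}
R(u)w'=(f_0-uf_1)^mw .
\end{equation}
Thus $R$ is a polynomial of degree at most $m$ with $R(0)=1$. It remains to show that $R=P$.

By \eqref{R4} we have $f_1f_0=qf_0f_1$, so $(f_0-uf_1)^m=\sum_l\binom ml_q(-u)^lf_0^{m-l}f_1^l$, where $\binom ml_q$ is the Gaussian binomial coefficient. Since $(1-q^l)\binom ml_q=(1-q^m)\binom{m-1}{l-1}_q$, equation \eqref{R} yields
\[
\bigl(R(qu)-R(u)\bigr)w'=(1-q^m)\,u\,(f_0-uf_1)^{m-1}f_1w .
\]
Apply $c(u)C(u)^{-1}$ to both sides, and use \eqref{conj} and then \eqref{sl2}:
\[
\Bigl(\frac{R(qu)}{R(u)}-1\Bigr)w'=(1-q^m)\sum_{s\geq1}u^sf_0^{m-1}f_sw=\Bigl(\frac{P(qu)}{P(u)}-1\Bigr)w'.
\]
So the power series $R/P$ is invariant under $u\mapsto qu$. As $q$ is not a root of unity, $R=P$.
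\end{proof}

\subsection{Degeneration of Drinfeld polynomials}
We now construct the modules.

\begin{Prop}\label{limit}
Let $(\bQ,\mu)\in\Qn\times\Lambda^+(n)$ and $\nu=\deg\bQ+\mu$. There is a finite dimensional polynomial $\U$-module generated by a highest weight vector of type $(\bQ,\nu)$.
\end{Prop}
\begin{proof}
For $a\in\C$ define $\bQ^a$ by
\[
Q_i^a(u)=Q_i(u)(1-av^{-2i}u)^{\mu_i}=\sum_{s\geq0}Q^a_{i,s}u^s .
\]
Passing from $\bQ$ to $\bQ^a$ multiplies $P_j(u)$ by $(1-av^{-j-1}u)^{\mu_j-\mu_{j+1}}$. So for $a\neq0$ we have $\bQ^a\in\Qn$ and $\deg\bQ^a=\nu$, and $L(\bQ^a)$ has a highest weight vector $w_a$ of type $(\bQ^a,\nu)$. Since $\C$ is uncountable, there is a $d\in\N$ for which the set
\[
S=\{a\neq0\mid\dim L(\bQ^a)\leq d\}
\]
is infinite.

For $z\in\U$ put $\tau_a(z)=p_z(\bQ^a,\nu)$. This is a polynomial in $a$. By \eqref{coef}, for $a\in S$ it is the coefficient of $w_a$ in $zw_a$. Any polynomial identity among the values of $\tau_a$ which holds for all $a\in S$ also holds for $a=0$. In particular $\tau_0$ is linear and $\tau_0(1)=1$. Thus
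\[
I=\{z\in\U\mid\tau_0(yz)=0\text{ for all }y\in\U\}
\]
is a proper left ideal. Let $M=\U/I$ and $w_0=1+I$.

For $a\in S$ the bilinear form $(y,z)\mapsto\tau_a(yz)$ has rank at most $d$, as it depends on $z$ only through $zw_a$. Its minors of size $d+1$ therefore vanish on $S$, and hence at $a=0$. This gives $\dim M\leq d$.

Next let $z(a)$ be a polynomial in $a$ with coefficients in $\U$. Then
\begin{equation}\label{transfer}
z(a)w_a=0\text{ for all }a\in S\quad\Longrightarrow\quad z(0)w_0=0,
\end{equation}
because for each $y\in\U$ the polynomial $\tau_a(yz(a))$ vanishes on $S$. Applying \eqref{transfer} to $x^+_{j,s}$, $k_i-v^{\nu_i}$ and $\sQ_{i,s}-Q^a_{i,s}$ $(s\geq0)$, we see that $w_0$ is a highest weight vector of type $(\bQ,\nu)$.

Hence $M=\bigoplus_\la M_\la$, and $M_\la$ is spanned by the vectors $zw_0$, where $z$ is a monomial of weight $\la-\nu$ in the $x^-_{j,s}$ $(s\geq0)$. For such $z$ and $a\in S$ we have $zw_a\in L(\bQ^a)_\la$. If $\la\notin\N^n$, then $zw_a=0$. If $\la\in\N^n$ and $s>\la_i$, then $(\sQ_{i,s})^dzw_a=0$ by \eqref{nil}. By \eqref{transfer} the same equations hold for $w_0$. So $M$ is polynomial.
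\end{proof}

Let $V(\bQ,\mu)$ be an irreducible quotient of this module. It is finite dimensional and polynomial. By \S\ref{hw} it is the unique irreducible $\U$-module with a highest weight vector of type $(\bQ,\deg\bQ+\mu)$, so it is the module denoted $V(\bQ,\mu)$ in \cite{Fu26}.

\subsection{Restriction from quantum affine $\gl$}

\begin{Lem}\label{restrict}
A finite dimensional irreducible $\hU$-module $V$ is irreducible over $\U$.
\end{Lem}
\begin{proof}
Fix $j$ and a sign. For $l\in\Z$ let $X_l\subseteq\operatorname{End}V$ be spanned by the operators $x^\pm_{j,s}$ with $s\geq l$. By \eqref{R2},
\[
[g_{j,1},X_l]=X_{l+1},\qquad[g_{j,-1},X_{l+1}]=X_l .
\]
So the nested spaces $X_l$ have the same dimension, and all of them equal $X_0$. Hence the image of $\U$ in $\operatorname{End}V$ contains every $x^\pm_{j,s}$, and then every $h_{j,t}$ by \eqref{R3}. The central elements $\theta_t$ act by scalars. By \eqref{span}, $\U$ and $\hU$ have the same image.
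\end{proof}

\subsection{Rigidity and classification}
We can now prove the main theorem.

\begin{Thm}\label{main}
$(1)$ The modules $V(\bQ,\mu)$, for $(\bQ,\mu)\in\Qn\times\Lambda^+(n)$, form a complete list of pairwise nonisomorphic finite dimensional polynomial irreducible $\U_v(\gl[t])$-modules.

$(2)$ The restriction of $L(\bQ)$ to $\U_v(\gl[t])$ is isomorphic to $V(\bQ,0)$, and $V(\bQ,\mu)$ is affine-polynomial if and only if $\mu=0$.

$(3)$ Every finite dimensional polynomial irreducible $\U_v(\widehat{\mathfrak{gl}}_n)$-module restricts to an affine-polynomial irreducible $\U_v(\gl[t])$-module. Every finite dimensional affine-polynomial irreducible $\U_v(\gl[t])$-module has exactly one extension to a polynomial $\U_v(\widehat{\mathfrak{gl}}_n)$-module, and this extension is irreducible.
\end{Thm}
\begin{proof}
(1) The modules $V(\bQ,\mu)$ are finite dimensional and polynomial by Proposition~\ref{limit}, and pairwise nonisomorphic by \S\ref{hw}. Let $V$ be any finite dimensional polynomial irreducible $\U$-module. Choose a maximal weight $\nu$ of $V$ and a common eigenvector $w\in V_\nu$ of the $\sQ_{i,s}$ $(s>0)$. Then $w$ is a highest weight vector of some type $(\bQ,\nu)$, and $Q_i$ is a polynomial of degree at most $\nu_i$. Put $\mu=\nu-\deg\bQ\in\N^n$. By Lemma~\ref{bound} we have $\bQ\in\Qn$ and
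\[
\mu_j-\mu_{j+1}=\nu_j-\nu_{j+1}-\deg P_j\geq0 .
\]
Hence $\mu\in\Lambda^+(n)$ and $V\cong V(\bQ,\mu)$.

(2) The restriction of $L(\bQ)$ is irreducible by Lemma~\ref{restrict}, and it has a highest weight vector of type $(\bQ,\deg\bQ)$. So it is isomorphic to $V(\bQ,0)$, which is therefore affine-polynomial. Conversely, if $V(\bQ,\mu)$ is affine-polynomial, its highest weight vector shows that $\mu=0$.

(3) Everything except uniqueness follows from (1), (2) and Theorem~\ref{FM}. Any polynomial extension of $V=V(\bQ,0)$ is irreducible, hence isomorphic to some $L(\bQ')$, and $\bQ'=\bQ$ by (1) and (2). So two such extensions are intertwined by a linear automorphism of $V$. This automorphism commutes with $\U$, so it is a scalar by Schur's lemma. The two extensions therefore coincide.
\end{proof}

\subsection{Relation with the Yangian}
By \cite[\S1.3, Thm.~1.2]{KNS}, the finite dimensional polynomial irreducible $Y(\gl)$-modules are parametrized by $n$-tuples of monic polynomials, of which the first $n-1$ are the Drinfeld polynomials. Let $\mon(f)$ denote the monic scalar multiple of a nonzero polynomial $f$.

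\begin{Coro}
Put $b_j=\mu_j-\mu_{j+1}$ for $j<n$ and $b_n=\mu_n$. The assignment
\[
V(\bQ,\mu)\longmapsto\bigl(u^{b_1}\mon(P_1),\dots,u^{b_{n-1}}\mon(P_{n-1}),\,u^{b_n}\mon(Q_n)\bigr)
\]
defines a bijection between the isomorphism classes of finite dimensional polynomial irreducible modules of $\U_v(\gl[t])$ and of $Y(\gl)$.
\end{Coro}
\begin{proof}
The map $\bQ\mapsto(P_1,\dots,P_{n-1},Q_n)$ identifies $\Qn$ with the set of $n$-tuples of polynomials with constant term $1$. The map $\mu\mapsto(b_i)$ identifies $\Lambda^+(n)$ with $\N^n$. Every monic polynomial is uniquely of the form $u^b\mon(f)$ with $f(0)=1$. Now apply Theorem~\ref{main}(1).
\end{proof}

\section{BLM realization and canonical bases}

In this section $v$ is an indeterminate, $\sZ=\Z[v,v^{-1}]$, and $n\geq2$ as in \cite{DF}. In \cite{Fu26} the multiplication formulas, the stabilization and the triangular relations of \cite{DF} are restricted to $\U(\gl[t])$ one at a time. We show that it is enough to restrict the final results. The analogous observation for Borel subalgebras of affine quantum Schur algebras is in \cite[\S4.2]{FS}.

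\subsection{Results on quantum affine $\gl$}
Let $\ti\Theta_\vtg$ be the set of integer matrices $A=(a_{i,j})_{i,j\in\Z}$ with $a_{i+n,j+n}=a_{i,j}$, nonnegative off-diagonal entries, and finitely many nonzero entries in each row. Let $\Theta^+_\vtg$ and $\Theta^\pm_\vtg$ be the subsets of strictly upper triangular matrices and of matrices with zero diagonal. Write $A^+$ and $A^-$ for the strictly upper and strictly lower triangular parts of $A$. Put
\[
\sigma_{i,j}(A)=\sum_{s\leq i,\,t\geq j}a_{s,t}\quad(i<j),\qquad
\sigma_{i,j}(A)=\sum_{s\geq i,\,t\leq j}a_{s,t}\quad(i>j).
\]
Write $B\sqsubseteq A$ if $A$ and $B$ have the same row and column sums and $\sigma_{i,j}(B)\leq\sigma_{i,j}(A)$ for all $i\neq j$. This is a partial order, and only finitely many matrices lie below a given one.

Let $\D$ be quantum affine $\gl$ over $\mathbb Q(v)$, viewed as a double Ringel--Hall algebra \cite{DDF}. It has the basis $\ti u_A^+K^{\bj}\ti u_B^-$, and its modified form $\dot\D$ has the basis $\ti u_A^+1_\la\ti u_B^-$, where $A,B\in\Theta_\vtg^+$ and $\bj,\la\in\Z^n$. The integral form $\dot D_\sZ$ is the $\sZ$-span of the latter basis. The integral form of $\D$ is $D_\sZ=\bigoplus_{A,B}\ti u_A^+U^0_\sZ\ti u_B^-$, where $U^0_\sZ$ is Lusztig's form of the Cartan part. We quote three facts from \cite[\S\S5--7]{DF}.
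\begin{itemize}
\item[(a)] $\dot D_\sZ$ is the algebra obtained by stabilizing the affine quantum Schur algebras, with standard basis $[A]$ $(A\in\ti\Theta_\vtg)$. For $A\in\Theta_\vtg^\pm$, $\bj\in\Z^n$ and $\la\in\N^n$ put
\[
A(\bj,\la)=\sum_{\mu\in\Z^n}v^{\mu\cdot\bj}\prod_{i=1}^n\genfrac{[}{]}{0pt}{}{\mu_i}{\la_i}\,[A+\diag(\mu)],\qquad A(\bj)=A(\bj,0).
\]
Inside the completion of $\dot\D$, the $A(\bj)$ form a basis of $\D$. The $A(\bj,\la)$ span $D_\sZ$, which is a Hopf $\sZ$-subalgebra.
\item[(b)] For $A\in\ti\Theta_\vtg$ put $\boldsymbol\sigma(A)_i=a_{i,i}+\sum_{j<i}(a_{i,j}+a_{j,i})$. Then
\[
M_A:=\ti u^+_{A^+}1_{\boldsymbol\sigma(A)}\ti u^-_{{}^t(A^-)}\in[A]+\sum_{B\sqsubset A}\sZ[B].
\]
\item[(c)] The bar involutions of the Schur algebras stabilize to a ring involution of $\dot D_\sZ$ with $\bar v=v^{-1}$ and $\overline{[A]}\in[A]+\sum_{B\sqsubset A}\sZ[B]$. It fixes the elements $[A]$ with $A$ upper or lower bidiagonal, and these generate $\dot D_\sZ$.
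\end{itemize}

\subsection{Passage to the quantum current algebra}
Let
\begin{align*}
\ti\Xi&=\{A\in\ti\Theta_\vtg\mid a_{i,j}=0\text{ for }1\leq i\leq n,\ j<1\},\\
\ti\Theta&=\{A\in\ti\Xi\mid a_{i,j}=0\text{ for }1\leq i\leq n,\ j>n\},
\end{align*}
and put $\Xi^\pm=\ti\Xi\cap\Theta_\vtg^\pm$ and $\Theta^+=\ti\Theta\cap\Theta^+_\vtg$. The algebra $\U=\U(\gl[t])$, its modified form $\dot\U$, and their integral forms $U_\sZ$, $\dot U_\sZ$ are defined in \cite{Fu26} by requiring $B\in\Theta^+$ in the descriptions of $\D$, $\dot\D$, $D_\sZ$, $\dot D_\sZ$ above. Thus $U_\sZ=\U\cap D_\sZ$ and $\dot U_\sZ=\dot\U\cap\dot D_\sZ$. The algebra $\U$ has the generators listed in \S\ref{current}. It is a Hopf subalgebra of $\D$, since these generators are group-like or skew-primitive \cite[Cor.~2.3.5]{DDF}.

\begin{Thm}\label{canonical}
$(1)$ $\dot U_\sZ$ is a bar-stable $\sZ$-subalgebra of $\dot D_\sZ$ with basis $[A]$ $(A\in\ti\Xi)$. It has a unique basis $\{A\}$ $(A\in\ti\Xi)$ such that
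\[
\overline{\{A\}}=\{A\},\qquad\{A\}-[A]\in\sum_{B\in\ti\Xi,\ B\sqsubset A}v^{-1}\Z[v^{-1}][B].
\]

$(2)$ The $A(\bj)$ with $A\in\Xi^\pm$ form a basis of $\U$. The $A(\bj,\la)$ with $A\in\Xi^\pm$ span $U_\sZ$, which is a Hopf $\sZ$-subalgebra.
\end{Thm}
\begin{proof}
By periodicity,
\[
A\in\ti\Xi\iff\sigma_{1,0}(A)=0\iff{}^t(A^-)\in\Theta^+ .
\]
The first equivalence shows that $\ti\Xi$ is an order ideal for $\sqsubseteq$. The second shows that the $M_A$ with $A\in\ti\Xi$ form the defining basis of $\dot U_\sZ$. By (b), the $[A]$ with $A\in\ti\Xi$ are also a basis. Moreover $\dot U_\sZ=\dot\U\cap\dot D_\sZ$ is a subalgebra, and by (c) the bar involution preserves it and is unitriangular on this basis. Lusztig's lemma \cite[24.2.1]{Lubk}, which attaches to such an involution a unique basis of the stated form, gives (1).

A Laurent polynomial which vanishes at $(v^{\mu_1},\dots,v^{\mu_n})$ for all $\mu\in\Z^n$ is zero. Hence $z\in\D$ lies in $\U$ if and only if $z1_\mu\in\dot\U$ for all $\mu$. For the same reason and by (1), an element $z=\sum c_{A,\bj}A(\bj)$ has this property if and only if $c_{A,\bj}=0$ whenever $A\notin\Xi^\pm$. This gives the basis of $\U$. Each $A(\bj,\la)$ is a $\mathbb Q(v)$-combination of elements $A(\bj')$ with the same $A$, so intersecting with $D_\sZ$ gives the spanning set of $U_\sZ$. Finally, $U_\sZ=\U\cap D_\sZ$ is a direct summand of the $\sZ$-module $D_\sZ$. So it is a Hopf subalgebra, because $\U$ and $D_\sZ$ are.
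\end{proof}

\subsection{Canonical bases for irreducible graded modules}
If a pair of periodic lattice flags $(L_i)$, $(L_i')$ has relative position $A$, then by \cite[1.6]{Lu99}
\[
\sigma_{0,1}(A)=\dim L_0/(L_0\cap L_0'),\qquad\sigma_{1,0}(A)=\dim L_0'/(L_0\cap L_0').
\]
So $\deg[A]=\sigma_{0,1}(A)-\sigma_{1,0}(A)$ is the relative index of two lattices, which is additive. It grades the affine quantum Schur algebras and, being independent of the diagonal of $A$, it grades $\dot D_\sZ$. On $\dot\U$ this is the grading of \cite{Fu26}. For $A\in\ti\Xi$ we have $\deg[A]\geq0$, with equality exactly when $A\in\ti\Theta$. The part of degree zero is the algebra $\dot\U(\gl)$ of \cite{BLM}.

For $\la\in\Lambda^+(n)$ and $m\in\N$, let $L_v(\la,m)$ be the irreducible $\dot\U(\gl)$-module of highest weight $\la$, placed in degree $m$, on which elements of positive degree act by zero. Let $w$ be a highest weight vector.

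\begin{Coro}
The nonzero vectors $\{A\}w$ $(A\in\ti\Xi)$ form a $\sZ$-basis of $\dot U_\sZ w$ and a $\mathbb Q(v)$-basis of $L_v(\la,m)$.
\end{Coro}
\begin{proof}
The bar involution fixes homogeneous generators, so it preserves degrees. By uniqueness, $\{A\}$ is homogeneous of degree $\deg[A]$. Hence $\{A\}w=0$ unless $A\in\ti\Theta$. Also by uniqueness, the $\{A\}$ with $A\in\ti\Theta$ form the canonical basis of $\dot\U(\gl)$ from \cite{BLM}. For that basis and $\la\in\Lambda^+(n)$, the assertion is \cite[Prop.~4.7]{Fu14}.
\end{proof}

\end{document}
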